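\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\reg}{\Omega_{\mathrm{reg}}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Ric}{Ric}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The $m$-Laplace equation with a gradient term: Liouville theorem and rigidity under the Pohozaev condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a complete $n$-manifold with nonnegative Ricci curvature, let $1<m<n$ and $q\in\R$, and let $f$ be positive and continuous. We consider positive $C^1$ weak solutions of
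\[
-\Delta_m u=f(u)|Du|^q\qquad\text{in }M .
\]
For $q<m-1$, let $p_*$ be the second critical exponent and assume the Pohozaev condition $sf(s)\le(p_*+1)\int_0^sf$. We prove that either $u$ is constant, or $M=\R^n$, $f$ is the critical power on the range of $u$, and $u$ is an explicit bubble. For $m-1\le q<m$, solutions are constant if $s^{-p}f(s)$ is nonincreasing for some $p$. For $q\ge m$, they are constant for every $f$. No boundedness, decay or energy condition is imposed.

These results contain the Liouville theorem of Wu, Yan and Zhu and settle its endpoint on manifolds. An example shows that the Pohozaev condition cannot be replaced by the absence of radial solutions.

\medskip
\noindent\textbf{Keywords:} $m$-Laplace equation, gradient term, Liouville theorem, rigidity.\\
\textbf{2020 Mathematics Subject Classification:} Primary 35B53; Secondary 35J92, 35B33, 53C21.
\end{abstract}

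\section{Introduction}

A Liouville theorem for a superlinear elliptic equation usually stops at a critical exponent. Explicit solutions appear there, and the problem becomes one of rigidity: to find all solutions and all spaces that carry one.

For $-\Delta_mu=u^p$, both problems are solved. The subcritical theorem is due to Gidas and Spruck \cite{GS} and to Serrin and Zou \cite{SZ}. The critical solutions in $\R^n$ were classified by Caffarelli, Gidas and Spruck \cite{CGS} for $m=2$ and by Zhang \cite{Zhang} for $1<m<n$. He, Sun and Wang \cite{HSW} then showed that no other complete manifold with $\Ric\ge0$ carries such a solution.

This paper treats the equation
\begin{equation}\label{eq:pde}
-\Delta_mu=f(u)|Du|^q\quad\text{in }M,\qquad \Delta_mu=\diver\bigl(|Du|^{m-2}Du\bigr).
\end{equation}
Throughout, $(M,g)$ is a complete, connected, noncompact $n$-manifold without boundary and with $\Ric\ge0$. We take $1<m<n$ and $q\in\R$, and $f:(0,\infty)\to(0,\infty)$ is continuous. A \emph{solution} is a positive function $u\in C^1(M)$ such that $|Du|^q\in L^1_{\mathrm{loc}}$ and
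\[
\int_M|Du|^{m-2}Du\cdot D\varphi=\int_Mf(u)|Du|^q\varphi,\qquad\varphi\in C_c^\infty(M).
\]
Here $|Du|^0=1$. When $q<m-1$, we set
\[
k=m-q,\qquad k'=\frac{k}{k-1},\qquad\alpha=\frac{n-m}{m-1},
\]
and we define the second critical exponent $p_*$ by
\[
p_*+q-m+1=\frac{(m-1)(m-q)^2}{(n-m)(m-1-q)}=\frac{kk'}{\alpha}.
\]

\begin{theorem}\label{thm:main}
Let $q<m-1$ and let $u$ be a nonconstant solution of \eqref{eq:pde}. Assume that
\begin{equation}\label{eq:poh}
sf(s)\le(p_*+1)\int_0^sf(\tau)\,d\tau\qquad\text{for }0<s<\sup_Mu,
\end{equation}
where the integral and the supremum may be infinite. Then $M$ is isometric to $\R^n$, there is $c_*>0$ such that $f(s)=c_*s^{p_*}$ on the range of $u$, and
\begin{equation}\label{eq:bubble}
u(x)=\bigl(a_0+a_1|x-x_0|^{k'}\bigr)^{-\alpha/k'},\qquad a_0a_1^{k-1}=\frac{kc_*}{(m-1)(p_*+1)\alpha^k},
\end{equation}
for some $x_0\in\R^n$ and $a_0,a_1>0$.
\end{theorem}

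For larger $q$, there is no critical exponent.

\begin{theorem}\label{thm:high}
Every solution of \eqref{eq:pde} is constant in each of the following cases:
\begin{enumerate}
\item[(i)] $m-1\le q<m$, and $s^{-p}f(s)$ is nonincreasing for some $p\in\R$;
\item[(ii)] $q\ge m$, with no further condition on $f$.
\end{enumerate}
\end{theorem}

The Pohozaev condition \eqref{eq:poh} holds whenever $s^{-p_*}f(s)$ is nonincreasing. For powers we therefore obtain the following statement.

\begin{corollary}\label{cor:power}
Let $p,q\in\R$, and suppose that $-\Delta_mu=u^p|Du|^q$ has a nonconstant solution on $M$. Then $q<m-1$ and $p\ge p_*$. If $p=p_*$, then $M$ is isometric to $\R^n$ and $u$ is given by \eqref{eq:bubble} with $c_*=1$.
\end{corollary}

Constants solve \eqref{eq:pde} only when $q>0$, so for $q\le0$ constancy means nonexistence. Condition \eqref{eq:poh} is sharp in the sense that the reverse inequality produces radial solutions in $\R^n$. One might hope to replace \eqref{eq:poh} by the mere absence of radial solutions, but Proposition~\ref{prop:example} shows that this is false. We do not know whether the hypothesis on $f$ in Theorem~\ref{thm:high}(i) can be removed.

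We now compare these results with earlier work, beginning with $f(s)=s^p$. For $m=2$, Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron \cite{BGV} identified $p_*$ as the threshold for radial solutions and proved constancy in part of the region below it. Ma and Wu \cite{MW} and Lu \cite{Lu1} enlarged that part, and Bidaut-V\'eron \cite{BV} treated $q\ge m$. Wu, Yan and Zhu \cite{WYZ1} obtained constancy in $\R^n$ for $0<q<m-1$ and $p<p_*$, and for $q\ge m-1$ and all $p$. Lu \cite{Lu2} extended their theorem to manifolds. He also proved local gradient estimates, which we do not address.

At $p=p_*$, Wu, Yan and Zhu \cite{WYZ2} classified the solutions in $\R^n$ for $0<q<m-1$. On manifolds, the only rigidity theorem with $q\ne0$ that we know of is due to Dou, Shi, Wu and Zhu \cite{DSWZ}. It requires $m=2$, $n\in\{3,4,5\}$ and $0<q<1/(n-1)$. Corollary~\ref{cor:power} removes all three restrictions.

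For general $f$, the closest results concern $q=0$. Zhang \cite{Zhang} works in $\R^n$ with $s^{-p_*}f(s)$ nonincreasing and bounded between positive constants. The preprint \cite{Dich} treats $m=2$ in $\R^n$ under an integral condition on $f$. Hao and Wang \cite[Theorem~1.5]{HW} prove the conclusion of Theorem~\ref{thm:main} when $q=0$, $u$ is bounded, and $f$ is $C^2$ and nondecreasing. Their Theorem~1.1 allows unbounded solutions if $f$ also has strictly subcritical growth. Thus Theorem~\ref{thm:main} goes beyond these results even for $q=0$. For $q>m$, constancy was known under conditions on $f'$ and $f''$, by work of Lu and Zhu described in \cite[Section~1.1]{Lu2}. Sun, Wang and Zhang \cite{SWZ} treated $f(s)=e^s$ for every $q$.

The proof of Theorem~\ref{thm:main} uses $b=u^{-1/\alpha}$ and an auxiliary function $P=|Db|^k+Q(b)$, where $Q$ is built from the primitive of $f$. For the critical power with $q=0$, this is the usual $P$-function \cite{Ou,HSW}. For $m=2$, $q=0$ and $f=0$, it is the quantity $|Db|^2$ of Colding \cite{Colding}. A correction that cancels $f'$ also appears in \cite{HW}. The main step is to show that $b$ grows linearly away from any point where $P$ is almost maximal. We take this strategy from Wei \cite{Wei}, who used it for the critical Laplace equation. Radial comparison, and perturbation of $P$ by a function of $u$, are also used in \cite{HSW}.

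Two difficulties are specific to \eqref{eq:pde}. The inequality for $P$ is singular on the critical set, which may have interior points. Moreover, $Q(b)$ may be comparable to $P$ on many scales. Section~\ref{sec:max} deals with the first difficulty and proves a maximum principle for $P$. Section~\ref{sec:growth} deals with the second by induction on scales and proves Theorem~\ref{thm:main}. Section~\ref{sec:high} proves Theorem~\ref{thm:high}, and Section~\ref{sec:sharp} discusses sharpness. None of the Liouville or classification theorems quoted above is used.

\section{A maximum principle}\label{sec:max}

We write $d_z$ for the distance from $z$, and $|S|$ for the volume of $S$. The curvature assumption gives the following standard facts.
\begin{enumerate}
\item[(G1)] We have $\Delta d_z\le(n-1)/d_z$, both in distributions and in Calabi's barrier sense. The ratio $|B_r(z)|/r^n$ is nonincreasing, and it is constant only if $M=\R^n$.
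\item[(G2)] On a ball $B$ of radius $r$, we have $\fint_B\fint_B|V(x)-V(y)|\le C(n)\,r\fint_B|DV|$; see \cite{Buser}.
\item[(G3)] Let $\mathcal A$ be a measurable symmetric tensor with eigenvalues in $[K^{-1},K]$. If $V\ge0$ is a continuous weak solution of $\diver(\mathcal ADV)\ge-Kr^{-1}|DV|$ in $B_r(y)$, then $V(y)^2\le C(n,K)\fint_{B_r(y)}V^2$. This is Moser's local maximum principle, based on the Sobolev inequality of \cite{SC}.
\end{enumerate}
We also use the strong maximum principle for $\diver(\mathcal ADV)\ge-C|DV|-C|DV|^2$. It follows by applying \cite[Theorem~8.19]{GT} to $e^{jV}$ with $j$ large.

Let $u$ be a nonconstant solution. It is $m$-superharmonic, so it obeys the comparison principle and the strong minimum principle. On $\reg=\{Du\ne0\}$, the equation is locally uniformly elliptic with a continuous right-hand side. Difference quotients and the Calder\'on--Zygmund theory give $u\in W^{2,\ell}_{\mathrm{loc}}(\reg)$ for every finite $\ell$; see \cite[Chapters~8 and~9]{GT}. By Bony's maximum principle \cite{Bony}, a $C^2$ function $\varphi$ that touches $u$ from below at a point of $\reg$ satisfies $\Delta_m\varphi\le-f(u)|Du|^q$ there.

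On $\reg$, put
\[
\nu=-\frac{Du}{|Du|},\qquad H=\diver\nu,\qquad A=I+(m-2)\,\nu\otimes\nu,\qquad\varphi_\nu=D\varphi\cdot\nu .
\]
The vector $D_\nu\nu$ is the component of $D\log|Du|$ orthogonal to $\nu$. The identity
\[
\diver\bigl(D_XX-(\diver X)X\bigr)=\operatorname{tr}(DX\circ DX)-(\diver X)^2+\Ric(X,X)
\]
holds for smooth vector fields. By density, it holds in distributions for $X\in W^{1,2}_{\mathrm{loc}}$. For $X=\nu$, the trace is the squared norm of the second fundamental form of the level sets, which is at least $H^2/(n-1)$. Hence
\begin{equation}\label{eq:bochner}
\diver(D_\nu\nu-H\nu)\ge-\frac{n-2}{n-1}H^2\qquad\text{weakly in }\reg .
\end{equation}

\subsection{The minimum of $u$ on balls}

In this subsection $k=m-q\ge1$, and we put $\beta=k(\alpha+1)$. Fix $z\in M$ and let
\[
U(r)=\min_{\overline B_r(z)}u=\min_{\partial B_r(z)}u .
\]
We write $U'$ for the right derivative.

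\begin{lemma}\label{lem:radial}
We have $\inf_Mu=0$, the integral $F(s)=\int_0^sf$ is finite, and $r^\alpha U$ is nondecreasing. The function $\mathcal E=|U'|^k+\frac{k}{m-1}F(U)$ has locally bounded variation on $(0,\infty)$, and
\begin{equation}\label{eq:energy}
d\mathcal E\ge-\beta|U'|^k\,\frac{dr}{r},\qquad\mathcal E\le\Bigl(\frac{\alpha U}{r}\Bigr)^k .
\end{equation}
\end{lemma}

\begin{proof}
By (G1), the function $c_1+c_2d_z^{-\alpha}$ is $m$-subharmonic away from $z$ when $c_2\ge0$. Comparison on annuli shows that $U$ is a concave function of $r^{-\alpha}$. Thus $U$ is locally Lipschitz and $r^{\alpha+1}|U'|$ is nondecreasing. Put $s_0=\inf u$ and $V=U-s_0>0$. Concavity also gives $|U'|\le\alpha V/r$, so $r^\alpha V$ is nondecreasing.

Let $r$ be a point where $U$ is twice differentiable and $U'<0$. Choose $x\in\partial B_r(z)$ with $u(x)=U(r)$. Let $\phi$ be the second-order Taylor polynomial of $U$ at $r$, minus $\varepsilon(\cdot-r)^2$. Let $\tilde d$ be a Calabi upper barrier for $d_z$ at $x$, with $|D\tilde d|=1$ and $\Delta\tilde d(x)\le(n-1)/r+\varepsilon$. Then $\phi(\tilde d)$ touches $u$ from below at $x$, and in particular $x\in\reg$. Letting $\varepsilon\to0$, we obtain
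\[
(m-1)|U'|^{k-2}U''-\frac{n-1}{r}|U'|^{k-1}+f(U)\le0 .
\]
We multiply this by $kU'/(m-1)$. The set $\{U'=0\}$ is an initial interval, possibly empty, and the singular part of $d|U'|^k$ is nonnegative. Therefore
\[
d|U'|^k+\frac{k}{m-1}f(U)U'\,dr\ge-\beta|U'|^k\,\frac{dr}{r}.
\]
For $\tau\ge r$, we have $\tau^{-1}\le r^{-1}(V(\tau)/V(r))^{1/\alpha}$. Integration over $(r,\infty)$ now gives
\[
|U'(r)|^k+\frac{k}{m-1}\int_{s_0}^{U(r)}f\le\beta\int_r^\infty\frac{(\alpha V)^{k-1}|V'|}{\tau^k}\,d\tau\le\Bigl(\frac{\alpha V(r)}{r}\Bigr)^k .
\]
If $s_0>0$, we divide by $V(r)$ and let $r\to\infty$ to get $f(s_0)=0$, which is impossible. Hence $s_0=0$, and all the assertions follow.
\end{proof}

\subsection{The auxiliary function $P$}

From now until the end of Section~\ref{sec:growth}, we assume $k>1$ and \eqref{eq:poh}. Constants depend only on $n,m,q$ unless stated otherwise. Define
\[
b=u^{-1/\alpha},\qquad w=|Db|,\qquad Q(t)=\frac{k\,t^\beta F(t^{-\alpha})}{(m-1)\alpha^k},\qquad P=w^k+Q(b).
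\]
The function $P$ is positive and continuous. Since $(\alpha+1)(m-1)=n-1$, equation \eqref{eq:pde} becomes, weakly in $M$,
\begin{equation}\label{eq:b}
\Delta_mb=(n-1)\frac{w^m}{b}+G(b)\,w^q,
\end{equation}
where
\[
G(t)=\alpha^{1-k}t^{(k-1)(\alpha+1)}f(t^{-\alpha})=(n-1)\frac{Q(t)}{t}-\frac{m-1}{k}Q'(t)>0 .
\]
With $s=t^{-\alpha}$, we also put
\[
E(t)=Q(t)+\frac{tQ'(t)}{k'}=\frac{(k-1)t^\beta}{(m-1)\alpha^{k-1}}\bigl[(p_*+1)F(s)-sf(s)\bigr].
\]
The range of $b$ is an interval that is unbounded above. On this interval $E\ge0$, and so
\begin{equation}\label{eq:Qmono}
t^{k'}Q(t)\text{ is nondecreasing},\qquad t^{-\beta}Q(t)\text{ is nonincreasing}.
\end{equation}
Replacing $(g,f)$ by $(\lambda^2g,\lambda^{-k}f)$ preserves all hypotheses and multiplies $P$ by $\lambda^{-k}$. We use this freely to normalize $P$.

On $\reg$, set
\[
T=bw^{k-1},\qquad\varphi^\bullet=\frac{b\,\varphi_\nu}{w},\qquad\mathcal L\varphi=\diver\bigl(w^{-k}AD\varphi\bigr).
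\]
Note that $(\log b)^\bullet=1$. In formulas on $M$, the functions $Q$ and $E$ are evaluated at $b$.

\begin{lemma}\label{lem:identity}
In $\reg$, we have
\begin{gather}
TH=(n-1)P-\frac{m-1}{k}P^\bullet,\qquad T_\nu=P-E+\frac{P^\bullet}{k'},\label{eq:TH}\\
T^2\mathcal L\log b=(m-1)\Bigl[(n-2)P+E-\frac{m+k-2}{k}P^\bullet\Bigr],\label{eq:Llog}
\end{gather}
and, in the weak sense after division by $T^2$,
\begin{equation}\label{eq:LP}
T^2\mathcal LP\ge k(n-1)PE+\bigl[(n-m)P+(m-1)(n-2)P-k(n-1)Q\bigr]P^\bullet-C(P^\bullet)^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\Delta_mb=w^{m-1}H+(m-1)w^{m-2}w_\nu$ and $P^\bullet=kbw^{k-2}w_\nu+bQ'$. Multiplying \eqref{eq:b} by $bw^{-q}$ gives the first formula in \eqref{eq:TH}. Differentiating $T$ gives the second. Formula \eqref{eq:Llog} follows from $w^{-k}AD\log b=(m-1)\nu/T$ and $T^2\diver(\nu/T)=TH-T_\nu$.

Next, $D_\nu\nu$ is the tangential component of $DP/(kw^k)$. Together with \eqref{eq:TH}, this yields
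\[
D_\nu\nu-H\nu=\frac1kw^{-k}ADP-(n-1)\frac{P\nu}{T}.
\]
Since $TP_\nu=(P-Q)P^\bullet$, inequality \eqref{eq:bochner} becomes
\[
\frac1kT^2\mathcal LP\ge(n-1)\bigl[(P-Q)P^\bullet+P(TH-T_\nu)\bigr]-\frac{n-2}{n-1}(TH)^2 .
\]
When we substitute \eqref{eq:TH}, the terms in $P^2$ cancel and \eqref{eq:LP} remains.
\end{proof}

In particular, $P$ satisfies the strong maximum principle in $\reg$.

\subsection{From the regular set to the whole manifold}

Near the critical set, Lemma~\ref{lem:radial} takes the place of \eqref{eq:LP}. For a fixed center $z$, let
\[
\mu(r)=\max_{\overline B_r(z)}b=U^{-1/\alpha},\qquad\Pi=(\mu')^k+Q(\mu)=\alpha^{-k}\mu^\beta\mathcal E .
\]
By Lemma~\ref{lem:radial}, the ratio $\mu/r$ is nonincreasing, and
\begin{equation}\label{eq:Pi}
d(\mu^{-\beta}\Pi)\ge-\beta\mu^{-\beta}(\mu')^k\,\frac{dr}{r},\qquad\Pi\le\Bigl(\frac{\mu}{r}\Bigr)^k .
\end{equation}
Choose $x_r\in\partial B_r(z)$ with $b(x_r)=\mu(r)$. Moving from $x_r$ toward $z$ shows that $\mu'(r)\le w(x_r)$ wherever $\mu$ is differentiable. Hence
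\begin{equation}\label{eq:xr}
P(x_r)\ge\Pi(r)\qquad\text{for almost every }r .
\end{equation}

\begin{lemma}\label{lem:core}
Suppose that $P\le1$ in $B_R(z)$. Put $t_0=b(z)$ and $C_0=2^{k'}k$.
\begin{enumerate}
\item[(a)] If $r<R$ and $t_0\le t\le\mu(r)/2$, then $tQ(t)\le C_0\bigl(r+t_0-\mu(r)\bigr)$.
\item[(b)] If $Q(t_0)\ge1-\sigma^{k'}$ with $0<\sigma<1$, then for $\sigma t_0\le r<R$,
\[
1-\Pi(r)\le\Bigl(1+\frac{r}{t_0}\Bigr)^\beta\Bigl[(2\sigma)^{k'}+\beta\sigma\log\frac{r}{\sigma t_0}\Bigr].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:xr}, we have $(\mu')^k\le1-Q(\mu)$ almost everywhere in $(0,R)$. Hence $(1+Q(\mu)/k)\mu'\le1$, and integration gives $\int_{t_0}^{\mu(r)}Q\le k(r+t_0-\mu(r))$. By \eqref{eq:Qmono}, $\int_t^{2t}Q\ge2^{-k'}tQ(t)$. This proves (a).

For (b), let $v=\mu^{k'}-(1-\sigma^{k'})t_0^{k'}>0$. Then \eqref{eq:Qmono} implies
\[
\mu^{k'}(\mu')^k\le\mu^{k'}\bigl(1-Q(\mu)\bigr)\le v .
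\]
It follows that $(v^{1/k'})'=v^{-1/k}\mu^{k'/k}\mu'\le1$, so $v^{1/k'}\le r+\sigma t_0$. Consequently
\[
\mu(\mu')^{k-1}\le r+\sigma t_0,\qquad1-\Pi(\sigma t_0)\le(2\sigma)^{k'} .
\]
Using \eqref{eq:Pi} together with $\mu\ge t_0$ and $\mu'\le1$, we obtain
\[
d\bigl[\mu^{-\beta}(1-\Pi)\bigr]\le\beta\mu^{-\beta-1}\mu'\Bigl(\frac{\mu(\mu')^{k-1}}{r}-1\Bigr)dr\le\beta\sigma t_0^{-\beta}\,\frac{dr}{r}.
\]
We integrate from $\sigma t_0$ to $r$ and use $\mu(r)\le t_0+r$.
\end{proof}

\begin{proposition}\label{prop:max}
For every nonempty bounded open set $\Omega\subset M$, we have $\max_{\overline\Omega}P=\max_{\partial\Omega}P$.
\end{proposition}

\begin{proof}
Normalize $\max_{\overline\Omega}P=1$, and suppose that the compact set $S=\overline\Omega\cap\{P=1\}$ lies in $\Omega$. Let $S'$ be the subset of $S$ on which $b|_S$ is maximal, and take $z\in S'$.

If $z\in\reg$, then $P=1$ near $z$ by the strong maximum principle. This contradicts the maximality of $b(z)$. Thus $Db(z)=0$ and $Q(b(z))=1$. Letting $\sigma\to0$ in Lemma~\ref{lem:core}(b) gives $\Pi(r)\ge1$ for small $r$. By \eqref{eq:xr}, some $x_r$ lies in $S$, so $\mu(r)=b(z)$. The strong minimum principle shows that $u$ is constant in $B_r(z)$. Hence $B_r(z)\subset S'$.

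We have shown that $S'$ is nonempty, compact and open. This is impossible, because $M$ is connected and noncompact.
\end{proof}

\section{Growth of $b$ and rigidity}\label{sec:growth}

\subsection{The estimate on one scale}

\begin{lemma}\label{lem:step}
For all $c,\eta\in(0,\frac12]$, there are $\omega,\delta,\varepsilon\in(0,\frac12)$ with the following property. Let $x_0\in M$, $d=d_{x_0}$ and $r>0$. Assume that
\begin{enumerate}
\item[(i)] $P\le1$ in $B_{8r}(x_0)$, and $Q(b)\le1-c$ in $B_{8r}(x_0)\cap\{b\ge\delta r\}$;
\item[(ii)] $b(x_0)\le\omega r$;
\item[(iii)] some $y\in\overline B_r(x_0)$ satisfies $b(y)\ge\omega r$ and $P(y)\ge1-\varepsilon$.
\end{enumerate}
Then $d+b(x_0)-b\le\eta r$ on $\{r\le d\le3r\}$.
\end{lemma}

\begin{proof}
In this proof, $C$ may also depend on $c$. Let $\omega<c/2$ be small; it is fixed at the end. Put
\[
B=B_{4r}(x_0),\qquad\mathcal G=B\cap\{b\ge\delta r,\ P\ge1-\omega\}.
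\]

\emph{Step 1. We can choose $\delta$ and then $\varepsilon$ so that $|B\setminus\mathcal G|\le\omega|B|$.}

Let $\delta<\omega/4$ and $\Omega=B_{8r}(x_0)\cap\{b>\delta r\}$. In $\Omega\cap\{P>1-c/2\}$ we have $c/2\le w^k\le1$. There $\mathcal A=w^{-k}A$ is uniformly elliptic, and \eqref{eq:LP} gives $\mathcal LP\ge-C|DP|/b-C|DP|^2$. Set $\mathcal A=I$ in the rest of $\Omega$. For a large constant $K=K(n,m,q,c)$, the function
\[
V=\min\bigl\{1-e^{K(P-1)},V_0\bigr\}\ge0,\qquad V_0=1-e^{-K\omega},
\]
satisfies
\begin{equation}\label{eq:super}
\diver(\mathcal ADV)\le\frac{C}{b}|DV|\qquad\text{weakly in }\Omega .
\end{equation}
Indeed, the exponential absorbs the quadratic term, truncation preserves supersolutions, and $V$ is constant near every point where $P\le1-c/2$.

Put $\varepsilon'=K\varepsilon$, so that $V(y)\le\varepsilon'$. Since $w\le1$, we have $b\ge\omega r/2$ in $B_{\omega r/2}(y)$. Applying (G3) to $(2\varepsilon'-V)_+$ in this ball, and then (G1), we find
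\[
|S|\ge C^{-1}\omega^n|B|,\qquad S=B_{\omega r/2}(y)\cap\{V<2\varepsilon'\}.
\]
Define two functions with values in $[0,1]$ by
\[
\chi=\min\Bigl\{1,\frac{\log^+\bigl(b/(2\delta r)\bigr)}{\log\bigl(\omega/(4\delta)\bigr)}\Bigr\},\qquad
Y=\frac{\log(V_0+\varepsilon')-\log(V+\varepsilon')}{\log(1+V_0/\varepsilon')}.
\]
The product $\chi Y$ vanishes on $B\setminus\mathcal G$. If $\varepsilon$ is small, it is at least $\frac12$ on $S$.

Let $\zeta$ be a cutoff supported in $B_{6r}(x_0)$, equal to $1$ on $B$, with $|D\zeta|\le1/r$. Testing \eqref{eq:b} with $\zeta^mb^{1-m}$ and using $m<n$, we get $\int\zeta^m|D\log b|^m\le C\int|D\zeta|^m$. Testing \eqref{eq:super} with $(\zeta\chi)^2/(V+\varepsilon')$, we get
\[
\int_B\chi^2|D\log(V+\varepsilon')|^2\le C(\omega,\delta)\,r^{-2}|B| .
\]
These two estimates and (G2) give
\[
\frac{|S|\,|B\setminus\mathcal G|}{|B|^2}\le Cr\fint_B|D(\chi Y)|\le\frac{C}{\log\bigl(\omega/(4\delta)\bigr)}+\frac{C(\omega,\delta)}{\log(1+V_0/\varepsilon')}.
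\]
The claim follows by taking first $\delta$ and then $\varepsilon$ small.

\emph{Step 2. Comparison with the distance function.}

Define
\[
\psi(t)=\bigl(1-\min\{Q(t),1-c\}\bigr)^{1/k},\qquad\rho=\int_0^b\frac{dt}{\psi(t)},\qquad\theta=|D\rho|=\frac{w}{\psi(b)}.
\]
Then $b\le\rho\le Cb$, and $\theta\le1$ in $B_{8r}(x_0)$. On $\mathcal G$ we have $\theta^k\ge1-\omega/c$. Consider the vector field
\[
X=\rho\,\psi(b)^{1-m}w^{m-2}Db,\qquad|X|\le\rho .
\]
Where $Q(b)>1-c$, the factor $\psi(b)$ is constant and $\diver X\ge0$. Almost everywhere on $\{Q(b)\le1-c\}$, the inequality $w^q\ge w^m\psi^{-k}$ and \eqref{eq:b} imply
\[
\Delta_mb\ge w^m\Bigl(\frac{n-1}{b\,\psi^k}-\frac{m-1}{k}\frac{Q'}{\psi^k}\Bigr).
\]
The term containing $Q'$ cancels the derivative of $\psi(b)^{1-m}$. Since $\psi^{1-k}\ge1$, we conclude that on this set
\[
\diver X\ge\theta^m\Bigl(1+(n-1)\frac{\rho\,\psi^{1-k}}{b}\Bigr)\ge\theta^m\Bigl(n+\frac{\rho-b}{b}\Bigr).
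\]
We test with $\phi=\frac12(16r^2-d^2)_+$ and use Step 1. This gives
\[
\int_B\rho\,d\ge\int_B\phi\Bigl(n+\frac{\rho-b}{b}\Bigr)-C\omega r^2|B| .
\]
Testing $\Delta d^2\le2n$ with the same function gives $\int_Bd^2\le n\int_B\phi$. Since $\rho(x_0)\le C\omega r$, it follows that
\[
\int_Bd\,\bigl(d+\rho(x_0)-\rho\bigr)+\int_B\frac{\phi}{b}\,(\rho-b)\le C\omega r^2|B| .
\]
Both integrands are nonnegative. On the annulus $\{r/2\le d\le7r/2\}$, the weights $d$ and $\phi/b$ are at least $r/3$. Hence the function $e=d+b(x_0)-b$ has integral at most $C\omega r|B|$ over this annulus.

Now $e$ is nonnegative and $2$-Lipschitz in $B$. Suppose that $e(x)>\eta r$ at a point with $r\le d(x)\le3r$. Then $e\ge\eta r/2$ in $B_{\eta r/4}(x)$, and (G1) yields $\eta^{n+1}\le C\omega$. We fix $\omega$ so small that this is impossible.
\end{proof}

\subsection{From one scale to all scales}

Proposition~\ref{prop:max} supplies a new point $y$ on each scale with no loss in $\varepsilon$, so the preceding lemma can be iterated. Put
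\[
\eta_0=\frac{n-m}{2k(n-1)}<\frac12 .
\]

\begin{lemma}\label{lem:iterate}
For each $c\in(0,\frac12]$, there are $\omega,\delta,\varepsilon\in(0,\frac12)$ with the following property. Let $0<R\le\infty$ and $r_0=b(x_0)/\omega$. Assume that $P\le1$ in $B_R(x_0)$, that $P(x_0)\ge1-\varepsilon$, and that
\[
Q(b)\le1-c\quad\text{in }B_R(x_0)\cap\{\delta r_0\le b\le9r_0\}.
\]
Then $b\ge d_{x_0}/2$ wherever $r_0\le d_{x_0}\le R/8$, and $Q(t)\le\eta_0$ for $r_0\le t\le R/8$.
\end{lemma}

\begin{proof}
Take the constants of Lemma~\ref{lem:step} with $\eta=18^{-\beta}\eta_0/C_0$. We show by induction that its hypotheses hold for $r=r_j=2^jr_0$ as long as $8r_j\le R$. Note that $b\le9r_j$ in $B_{8r_j}(x_0)$. For $j=0$, take $y=x_0$.

Suppose that the hypotheses hold for $r_0,\dots,r_j$. Then $b\ge d_{x_0}/2$ on $\{r_j\le d_{x_0}\le3r_j\}$. With center $x_0$, we also have $3r_j+b(x_0)-\mu(3r_j)\le\eta r_j$. Lemma~\ref{lem:core}(a) gives $Q(r_j)\le C_0\eta$, and then \eqref{eq:Qmono} gives $Q\le\eta_0$ on $[r_j,18r_j]$. Combined with the earlier steps, this shows that $Q\le\eta_0\le1-c$ on $[r_0,9r_{j+1}]$.

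If $8r_{j+1}\le R$, hypothesis (i) therefore holds for $r_{j+1}$. Hypothesis (ii) is clear. By Proposition~\ref{prop:max}, some $y\in\partial B_{r_{j+1}}(x_0)$ has $P(y)\ge P(x_0)$. At this point $b(y)\ge r_{j+1}/2$, so (iii) holds too. Both conclusions were obtained in the course of the induction.
\end{proof}

We now remove the hypothesis on $Q(b)$.

\begin{proposition}\label{prop:growth}
There are $\varepsilon_0,c_0\in(0,1)$ with the following property. Suppose that $P\le1$ in $B_R(x_0)$ and $P(x_0)\ge1-\varepsilon_0$. If $R<\infty$, then $\sup_{B_R(x_0)}b\ge c_0R$. If $R=\infty$, then $b\to\infty$ at infinity, and $Q(t)\le\eta_0$ for all large $t$.
\end{proposition}

\begin{proof}
It suffices to find $x_1\in B_{R/2}(x_0)$ such that Lemma~\ref{lem:iterate} applies in $B_{R/4}(x_1)$, with one of two fixed values of $c$. Indeed, if $R<\infty$, then either $b(x_1)\ge\omega R/32$, or $b\ge R/64$ on $\partial B_{R/32}(x_1)$. The case $R=\infty$ is immediate.

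Let $\omega_1,\delta_1,\varepsilon_1$ be the constants of Lemma~\ref{lem:iterate} for $c=\frac12$. Set
\[
L_1=1+\frac{4C_0}{\delta_1},\qquad L=1+\frac{18(L_1+2)}{\omega_1}.
\]
Fix $\sigma$ so small that $\sigma^{k'}\le\frac12$ and that the bound in Lemma~\ref{lem:core}(b) is at most $\min\{\varepsilon_1,1/L\}$ for $1\le r/t_0\le L$. Let $\varepsilon_0$ be the constant $\varepsilon$ of Lemma~\ref{lem:iterate} for $c=\sigma^{k'}$.

If $Q(b)\le1-\sigma^{k'}$ throughout $B_{R/4}(x_0)$, we take $x_1=x_0$. Otherwise there is $z\in B_{R/4}(x_0)$ such that $t_0=b(z)$ satisfies $Q(t_0)>1-\sigma^{k'}$. We may assume that $Lt_0<R/4$, since otherwise $b(z)\ge R/(4L)$ and we are done. With center $z$, Lemma~\ref{lem:core}(b) and \eqref{eq:Pi} give
\[
\Pi(r)\ge1-\varepsilon_1,\qquad r-t_0\le\mu(r)\le r+t_0\qquad(t_0\le r\le Lt_0).
\]
Lemma~\ref{lem:core}(a), with $r=Lt_0$, then shows that $Q\le\frac12$ on the interval $J=[4C_0t_0,(L-1)t_0/2]$.

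By \eqref{eq:xr}, we can choose $x_1\in\overline B_{(L_1+1)t_0}(z)$ with
\[
P(x_1)\ge1-\varepsilon_1,\qquad(L_1-1)t_0\le b(x_1)\le(L_1+2)t_0 .
\]
For $r_0=b(x_1)/\omega_1$, the interval $[\delta_1r_0,9r_0]$ lies in $J$. Hence Lemma~\ref{lem:iterate} applies at $x_1$ with $c=\frac12$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Step 1. The function $P$ is bounded.}
Fix $o\in M$ and $R\ge1$. Let $x_0$ maximize $(R-d_o)^kP$ over $\overline B_R(o)$, and put $R_0=R-d_o(x_0)>0$. Define $\tau$ by $(1-\tau)^k=1-\varepsilon_0$. Then $P\le P(x_0)/(1-\varepsilon_0)$ in $B_{\tau R_0}(x_0)$. After rescaling, Proposition~\ref{prop:growth} gives
\[
\sup_{B_R(o)}b\ge c_0\tau R_0P(x_0)^{1/k}\ge c_0\tau\bigl(R-d_o(x)\bigr)P(x)^{1/k}\qquad\text{for }x\in B_R(o).
\]
The left side is at most $R\sup_{B_1(o)}b$, because $\mu/r$ is nonincreasing. Letting $R\to\infty$ proves the claim. We normalize $\sup_MP=1$.

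\emph{Step 2. The supremum is attained in $\reg$.}
By Proposition~\ref{prop:growth} with $R=\infty$, the function $b$ tends to infinity at infinity, and $Q\le\eta_0$ on $[t_1,\infty)$ for some $t_1>\min b$. Every point with $b\ge t_1$ and $P>\frac12$ lies in $\reg$. Suppose that $P<1$ throughout $\{b\ge t_1\}$. Then $\max_{\{b\le t_1\}}P<1$ by Proposition~\ref{prop:max}.

For $\varepsilon>0$, the function $Z=P-\varepsilon\log b$ attains its maximum at some point $x_\varepsilon$. Since $b$ is bounded away from zero, $P(x_\varepsilon)\to1$ as $\varepsilon\to0$. For small $\varepsilon$ we thus have $b>t_1$ and $P>\frac34$ near $x_\varepsilon$. We insert $P^\bullet=Z^\bullet+\varepsilon$ into \eqref{eq:Llog} and \eqref{eq:LP}, and obtain there
\begin{align*}
T^2\mathcal LZ&\ge\bigl[k(n-1)P-(m-1)\varepsilon\bigr]E+\varepsilon\bigl[(n-m)P-k(n-1)Q-C\varepsilon\bigr]-C|Z^\bullet|-C|Z^\bullet|^2\\
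&\ge\frac{n-m}{8}\,\varepsilon-C|Z^\bullet|-C|Z^\bullet|^2 .
\end{align*}
By the strong maximum principle, $Z$ is constant near $x_\varepsilon$. But a constant does not satisfy this inequality.

\emph{Step 3. Rigidity.}
By Step 2 and the strong maximum principle, $P\equiv1$ on a component $\Omega$ of $\reg$. Its boundary is nonempty, since $b$ has a minimum point. Inequality \eqref{eq:LP} forces $E(b)=0$ in $\Omega$. Thus $Q(t)=a_0t^{-k'}$ on the interval $b(\Omega)$, for some $a_0>0$, and
\[
T=b\,(1-Q)^{1/k'}=(b^{k'}-a_0)^{1/k'}\qquad\text{in }\Omega .
\]
The function $T=bw^{k-1}$ is positive in $\Omega$ and vanishes on $\partial\Omega$. By \eqref{eq:TH}, we have $DT=\nu$ and $\Delta T^2=2n$ in $\Omega$. In particular, $T$ is smooth there.

Since $|DT|=1$, we have $T\le\operatorname{dist}(\cdot,\partial\Omega)$. Fix $x\in\Omega$. The integral curve of $-DT$ starting at $x$ has length $T(x)$, and by completeness it ends at a point $z\in\partial\Omega$. Hence $d_z^2-T^2$ is nonnegative in $\Omega$ and vanishes at $x$. By (G1) it is superharmonic, so it vanishes identically.

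It follows that $\partial\Omega=\{z\}$. Since $M\setminus\{z\}$ is connected, it equals $\Omega$. Thus $d_z$ is smooth away from $z$ with $\Delta d_z=(n-1)/d_z$, so $|B_r(z)|/r^n$ is constant and $M=\R^n$. Moreover, $b^{k'}=a_0+d_z^{k'}$. Finally, $\beta+k'=\alpha(p_*+1)$, so the formula for $Q$ says that
\[
F(s)=\frac{(m-1)\alpha^k}{k}\,a_0\,s^{p_*+1}
\]
on the range of $u$. Undoing the normalization gives \eqref{eq:bubble}. \qed

\section{The cases $q\ge m-1$}\label{sec:high}

Put $\gamma=q-m+1\ge0$, and suppose that $u$ is a nonconstant solution. In case (i) of Theorem~\ref{thm:high}, we may increase $p$ so that $p\ge1$. Constants may now depend on $p$.

We use an auxiliary function $\Lambda>0$ defined implicitly by $|Du|=\psi(u,\Lambda)$. Here $\psi(s,\lambda)$ is a $C^1$ function with
\begin{equation}\label{eq:psi}
(m-1)\psi_s=\lambda-f(s)\psi^\gamma,\qquad a:=\frac{\lambda\psi_\lambda}{\psi}>0 .
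\end{equation}
In $\reg$, equation \eqref{eq:pde} reads $H+(m-1)(\log|Du|)_\nu=f(u)|Du|^\gamma$. Also $D\log|Du|=aD\log\Lambda-\psi_s\nu$. With $\xi=(m-1)a(\log\Lambda)_\nu$, we obtain
\[
H=\Lambda-\xi,\qquad D_\nu\nu-H\nu=aAD\log\Lambda-\Lambda\nu .
\]
Therefore \eqref{eq:bochner} gives
\begin{equation}\label{eq:Lambda}
\diver(aAD\log\Lambda)\ge\Lambda_\nu+\Lambda H-\frac{n-2}{n-1}H^2\ge\Lambda_\nu+\frac{\Lambda^2}{2(n-1)}-C\xi^2 .
\end{equation}

\subsection{The case $q>m-1$}

Fix a ball $B_{2R}(o)$ and a number $0<s_0<\inf_{B_{2R}(o)}u$. For $\lambda>0$, solve the differential equation in \eqref{eq:psi} on $[s_0,\infty)$, with the positive initial value determined by
\[
(m-1)\frac{\psi}{s_0}+f(s_0)\psi^\gamma=\lambda .
\]
The solution is $C^1$ in $(s,\lambda)$, and it satisfies
\begin{equation}\label{eq:psibounds}
\min\Bigl\{\psi(s_0,\lambda),\ \Bigl(\frac{\lambda}{\max_{[s_0,s]}f}\Bigr)^{1/\gamma}\Bigr\}\le\psi(s,\lambda)\le\frac{\lambda s}{m-1}.
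\end{equation}

\begin{lemma}\label{lem:a}
Under the hypotheses of Theorem~\ref{thm:high}, we have $0<a\le C$, where $C$ is independent of $s_0$.
\end{lemma}

\begin{proof}
Put $y=(m-1)\psi/(\lambda s)\in(0,1]$ and $v=f\psi^\gamma/\lambda$. Let a dot denote differentiation in the variable $\tau$ defined by $d\tau=ds/(sy)$. Then
\[
(\log y)^{\cdot}=1-v-y,\qquad\dot a=1-\kappa a,\qquad\kappa=1-(1-\gamma)v .
\]
Initially $y+v=1$ and $a=1/(y+\gamma v)$. In particular, $a$ stays positive. If $\gamma\ge1$, then $\kappa\ge1$, and hence $a\le1$ for every $f$.

Let $0<\gamma<1$. The hypothesis on $f$ gives, in distributions,
\[
(\log v)^{\cdot}\le py+\gamma(1-v).
\]
Hence $v\le1+p/\gamma$. Put $y_*=\gamma^2/(2p)$ and $v_*=1+\gamma/2$. Given $\tau_1<\tau_2$, let $\tau_3$ be the last time in $[\tau_1,\tau_2]$ at which $y\ge y_*$, or let $\tau_3=\tau_1$ if there is none. The equation for $y$ gives $\int_{\tau_1}^{\tau_3}(v-1)\le\log(1/y_*)$. On $(\tau_3,\tau_2)$ we have $(\log^+(v/v_*))^{\cdot}\le-\gamma(v-v_*)_+$, so $\int_{\tau_3}^{\tau_2}(v-v_*)_+\le C$. Since $\kappa=\gamma-(1-\gamma)(v-1)$, we conclude that
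\[
\int_{\tau_1}^{\tau_2}\kappa\,d\tau\ge\frac{\gamma}{2}(\tau_2-\tau_1)-C .
\]
Variation of constants in the equation for $a$ completes the proof.
\end{proof}

By Lemma~\ref{lem:a} and \eqref{eq:psibounds}, each $\psi(s,\cdot)$ is a diffeomorphism of $(0,\infty)$. Thus $\Lambda$ is defined in $\reg\cap\{u>s_0\}$. It extends continuously by zero to the critical set, and $\Lambda\ge(m-1)|D\log u|$.

Let $\zeta$ be a cutoff supported in $B_{2R}(o)$, equal to $1$ on $B_R(o)$, with $|D\zeta|\le2/R$. For $j>n$ and $\varepsilon>0$, we test \eqref{eq:Lambda} with $(\Lambda^j-\varepsilon^j)_+\zeta^{j+2}$, which has compact support in $\reg$. Write
\[
\mathcal I=\int_{\{\Lambda>\varepsilon\}}a\Lambda^j\zeta^{j+2}|D\log\Lambda|^2 .
\]
Since $a\le C$, the left side is at most $-C^{-1}j\,\mathcal I+Cj\int(\Lambda\zeta)^j|D\zeta|^2$, and the term containing $\xi^2$ is bounded by $C\mathcal I$.

We have no lower bound for $a$, so we integrate the term $\Lambda_\nu$ by parts. Let $\Phi(\lambda)=\int_0^\lambda(t^j-\varepsilon^j)_+\,dt\le\lambda^{j+1}/(j+1)$. Since $\diver\nu=\Lambda-\xi$,
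\[
\Bigl|\int\zeta^{j+2}\,\Phi(\Lambda)_\nu\Bigr|\le\frac{C}{j}\Bigl(\mathcal I+\int(\Lambda\zeta)^{j+2}\Bigr)+2\int(\Lambda\zeta)^{j+1}|D\zeta| .
\]
We fix $j$ large, independently of $R$ and $s_0$, so that all multiples of $\mathcal I$ are absorbed and $C/j<1/(4(n-1))$. Letting $\varepsilon\to0$ and applying Young's inequality, we get
\[
\int_{B_R(o)}|D\log u|^{j+2}\le C\int(\Lambda\zeta)^{j+2}\le C\int|D\zeta|^{j+2}\le CR^{\,n-j-2}.
\]
As $R\to\infty$, this shows that $u$ is constant.

\subsection{The case $q=m-1$}

Here $k=1$, so Lemma~\ref{lem:radial} applies. We take $\psi=(\lambda s-F(s))/(m-1)$, which means that
\[
\Lambda=(m-1)|D\log u|+h,\qquad h=\frac{F(u)}{u}>0,\qquad a=\frac{\Lambda}{\Lambda-h}.
\]
Let $L=2(n-m)$ and let $\varepsilon>0$ be small. Let $x_0$ maximize $(R-d_o)\Lambda$ over $\overline B_R(o)$. After rescaling, we have $\Lambda(x_0)=1-\varepsilon$, and $\Lambda\le1$ in a ball about $x_0$ whose radius tends to infinity with $R$. We may therefore assume that $\Lambda\le1$ in $B_{L+2}(x_0)$.

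The hypothesis on $f$ implies $f(u)\le(p+1)h$. Hence, in this ball,
\[
|Dh|=|f(u)-h|\,|D\log u|\le C(1-h).
\]
By \eqref{eq:energy}, every closed ball of radius $L$ contains a point where $h\le\frac12$. Gronwall's inequality along geodesics gives $h\le1-c$ in $B_2(x_0)$, with $c>0$ independent of $\varepsilon$.

The set $B_2(x_0)\cap\{\Lambda>1-c/2\}$ thus lies in $\reg$, and $1\le a\le2/c$ there. For a fixed large $j$, inequality \eqref{eq:Lambda} gives $\diver(aAD\Lambda^j)\ge C^{-1}$ on this set. Put $V=(\Lambda^j-(1-2\varepsilon)^j)_+$, so that $V\le C\varepsilon$ and $V(x_0)\ge\varepsilon/C$. Testing with $V$ times the square of a cutoff gives $\fint_{B_1(x_0)}V\le C\fint_{B_2(x_0)}V^2\le C\varepsilon^2$. By (G3),
\[
\varepsilon^2\le C\fint_{B_1(x_0)}V^2\le C\varepsilon\fint_{B_1(x_0)}V\le C\varepsilon^3 .
\]
This is false for small $\varepsilon$. Theorem~\ref{thm:high} is proved, and Corollary~\ref{cor:power} follows from the two theorems.

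\section{The role of the Pohozaev condition}\label{sec:sharp}

We first recall the classical radial argument. Let $q<m-1$ and $N=k+(k-1)\alpha$, and suppose that $F$ is finite. For a strictly decreasing radial function $U$ in $\R^n$, equation \eqref{eq:pde} reads
\[
\bigl(r^{N-1}|U'|^{k-1}\bigr)'=\frac{k-1}{m-1}\,r^{N-1}f(U).
\]
For each $s_1>0$, this equation has a solution with $U(0)=s_1$ and $U'(0)=0$, defined as long as it is positive. The function $\mathcal P=r^N\mathcal E-\alpha r^{N-1}U|U'|^{k-1}$ vanishes at $r=0$ and satisfies
\begin{equation}\label{eq:radialpoh}
\mathcal P'=\frac{(k-1)\alpha}{m-1}\,r^{N-1}\bigl[(p_*+1)F(U)-Uf(U)\bigr].
\end{equation}
At a first zero of $U$ we would have $\mathcal P>0$. Hence, if the inequality in \eqref{eq:poh} is reversed on $(0,s_1]$, then $U$ is a nonconstant entire solution. In particular, solutions exist in $\R^n$ for all $p\ge p_*$.

When the bracket in \eqref{eq:radialpoh} changes sign, radial solutions no longer decide the question.

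\begin{proposition}\label{prop:example}
There is a continuous $f:(0,\infty)\to(0,\infty)$ such that $-\Delta u=f(u)$ has a bounded positive solution in $\R^5$ but no positive radial solution.
\end{proposition}

\begin{proof}
Let $\varepsilon>0$ be small. Set $f(s)=s^{9/4}$ on $(0,1-\varepsilon]$, and let $f$ be affine on $[1-\varepsilon,1]$ with $f(1)=\varepsilon$. Since $s^{-9/4}f$ is nonincreasing and $p_*=7/3>9/4$, the bracket in \eqref{eq:radialpoh} is positive for $0<U\le1$.

The function $W=(16/25)^{4/5}r^{-8/5}$ solves $-\Delta W=f(W)$ in $\R^4$ wherever $W\le1-\varepsilon$. We continue it inward as a radial solution. Since $0<f\le1$, it reaches the value $1$ at a radius $R$, and both $R$ and $|W'(R)|$ have positive limits as $\varepsilon\to0$.

In $\R^4$, the function $Y=c_1/(c_2+r^2)$ satisfies
\[
-\Delta Y=\frac{8c_2}{c_1^2}\,Y^3,\qquad\frac{-\Delta Y}{|Y'|}=\frac{4c_2}{r(c_2+r^2)}.
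\]
For small $\varepsilon$, we can therefore choose $c_1,c_2>0$ so that $Y'(R)=W'(R)$ and $-\Delta Y(R)=\varepsilon$. Put $\theta=Y(R)$. Define $f(s)=\varepsilon\theta^{-3}(s-1+\theta)^3$ for $s\ge1$, and $W=Y+1-\theta$ for $r\le R$. Then $W$ is a bounded positive solution in $\R^4$. Adding a dummy variable makes it a solution in $\R^5$.

Suppose that $U$ is a positive radial solution in $\R^5$. By Lemma~\ref{lem:radial}, it decreases to zero. If $U(0)>1$, let $U(r_1)=1$. On $[0,r_1]$, the function $U-1+\theta$ is a rescaling of the radial solution of $-\Delta V=V^3$ with $V(0)=1$. It is classical that $V>0$ and $rV\to\sqrt2$; see \cite{JL}. Hence $|V'|=r^{-4}\int_0^r\tau^4V^3\,d\tau\le Cr|\Delta V|$. This inequality is scale invariant, so $|U'(r_1)|\le C\varepsilon r_1$ with an absolute constant $C$. For small $\varepsilon$, it follows that
\[
\mathcal P(r_1)\ge r_1^5\bigl(2F(1)-3C\varepsilon\bigr)>0 .
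\]
Whether or not $U(0)>1$, formula \eqref{eq:radialpoh} now shows that $\mathcal P$ is eventually positive and increasing. On the other hand, \eqref{eq:energy} gives $2F(U)\le\mathcal E\le9U^2/r^2$. Thus $U\le Cr^{-8/5}$ for large $r$, and $\mathcal P\le9r^3U^2\to0$. This is a contradiction.
\end{proof}

\end{document}
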